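\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{\textsc{Definition}}[section]
\newtheorem{Rem}{\textsc{Remark}}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{\textsc{Proposition}}
\newtheorem{Ques}[Def]{\textsc{Question}}
\newtheorem{Lem}[Def]{\textsc{Lemma}}
\newtheorem{Cor}[Def]{\textsc{Corollary}}
\newtheorem{Thm}[Def]{\textsc{Theorem}}
\newtheorem{Cla}{Claim}

\newcommand{\cc}{\mathfrak c}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\newenvironment{clproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\title{Baire normed spaces without separable quotients in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
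Working in ZFC, we build an infinite-dimensional Baire inner product space with no infinite-dimensional separable quotient. Thus the separable quotient problem, which is independent of ZFC for Banach spaces, has an outright negative answer for normed spaces, even barrelled ones. Every reflexive Banach space of density $\cc$ has a dense subspace that is a Baire counterexample. We also show that each separable quotient \emph{group} of the inner product example is of the form $\R^a\times\T^b$ with $a,b$ finite, a property which no infinite-dimensional Banach space has. The method comes from the construction of countably compact groups without non-trivial convergent sequences.
\end{abstract}

\maketitle

\section{Introduction}

All vector spaces below are real. Topological vector spaces, topological groups and their quotients are assumed to be Hausdorff. We write $\T=\R/\mathbb Z$ for the circle group, $Y^*$ for the continuous dual of $Y$, and $[X]^{\omega}$ for the family of countably infinite subsets of a set $X$. The \emph{density} of a space is the least size of a dense subset. A locally convex space $Y$ is called
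\begin{itemize}
\item \emph{Fr\'echet} if it is metrizable and complete;
\item \emph{Baire} if no nonempty open subset of $Y$ is meager in $Y$;
\item \emph{barrelled} if every closed, absolutely convex, absorbing subset of $Y$ is a neighborhood of $0$.
\end{itemize}
These notions are related by
\[
\text{Banach}\ \Rightarrow\ \text{Fr\'echet}\ \Rightarrow\ \text{Baire}\ \Rightarrow\ \text{barrelled}.
\]

\begin{Def}
A topological vector space $F$ \emph{has a separable quotient} if there is a closed subspace $Z\subset F$ such that $F/Z$ is separable and infinite-dimensional.
\end{Def}

The separable quotient problem goes back to Banach and Mazur. It asks whether every infinite-dimensional Banach space has a separable quotient; see \cite{survey} and the introduction of \cite{LMT}. The answer is positive for reflexive spaces, for dual spaces \cite{ADK}, and for spaces of density less than $\mathfrak b$ \cite{SSR}. Eidelheit \cite{Eid} proved that every non-normable Fr\'echet space has $\R^\omega$ as a quotient. The general problem was recently shown to be independent of ZFC, relative to a measurable cardinal (see also the exposition \cite{Arg}).

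\begin{Thm}[\cite{OAI}]\label{indep}
If $\cc$ is real-valued measurable, then every infinite-dimensional Banach space has a separable quotient. Under CH, some Banach space of density $\aleph_1$ has none.
\end{Thm}

A counterexample in ZFC therefore has to give up one of the features of a Banach space. Popov \cite{Popov} gave up local convexity, and found a complete metrizable topological vector space with no separable quotient. K\k{a}kol, Saxon and Todd \cite{KST} found barrelled counterexamples among general locally convex spaces. The remaining possibility is to keep the norm and weaken completeness.

\begin{Ques}\label{Q}
Is there in ZFC an infinite-dimensional normed space with no separable quotient? Can it be barrelled, or even Baire?
\end{Ques}

To our knowledge, the literature contains no ZFC counterexample that is both metrizable and locally convex. We answer Question \ref{Q} affirmatively, with a dense Baire subspace $F$ of the Hilbert space $\ell_2(\cc)$. Every infinite-dimensional quotient of $F$ has density $\cc$. The same construction works in many other Banach and Fr\'echet spaces (Theorem \ref{main} and Corollary \ref{examples}).

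\medskip

Leiderman, Morris and Tkachenko \cite{LMT} studied the problem for topological groups and found precompact counterexamples. Xie and Yang \cite{XY} recently obtained precompact counterexamples in ZFC that are Baire and Pontryagin reflexive. For Banach spaces, passing to quotient groups removes the independence.

\begin{Thm}[\cite{GM}]\label{GMthm}
Every infinite-dimensional Fr\'echet space has $\T^\omega$ as a quotient group.
\end{Thm}

We show that this also fails for Baire inner product spaces. The only separable quotient groups of our space $F$ are the groups $\R^a\times\T^b$ with $a,b\in\omega$, which every infinite-dimensional normed space has as quotients (Theorem \ref{groups}). By Theorem \ref{GMthm}, the CH example of Theorem \ref{indep} does not have this property.

\medskip

Our method is taken from the construction by Tomita and Trianon-Fraga \cite{TT} of a countably compact Boolean group of size $2^\cc$ without non-trivial convergent sequences. That construction extends the one of Hru\v s\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS}, and uses a device going back to \cite{KTW}. One lists linearly independent sequences $f_\alpha$ so that $f_\alpha$ is supported below $\alpha$, and declares the generator $\alpha$ to be a limit of $f_\alpha$ along an ultrafilter $p_\alpha$. Enough homomorphisms respecting these limits are then built on countable \emph{suitably closed} sets. On such a set only countably many limit conditions are involved, and they can be met independently of each other.

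We apply this scheme to a dual space. The generators are the coordinate functionals $e_\alpha^*$, and the role of the homomorphisms is played by the vectors of $F$. The span of every linearly independent sequence of functionals acquires $\cc$ many of the $e_\alpha^*$ as limit points (Remark \ref{limits}), and this is what excludes separable quotients.

One new difficulty appears. In \cite{TT}, a condition outside the suitably closed set is met simply by assigning the required value to the generator. A vector of $\ell_2(\cc)$ has countable support, so here that value is forced to be $0$. For this reason the independence that \cite{TT} obtains from weak $P$-points is replaced by Proposition \ref{avoid}, which handles fewer than $\cc$ conditions at once, and our ultrafilters are an outcome of the construction. Proposition \ref{avoid} rests on analytic curves. These were used by Klee \cite{Klee} to produce overcomplete sequences, and by Koszmider \cite{Kos} to produce overcomplete sets in nonseparable spaces.

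\section{Auxiliary results}

We first describe the spaces inside which the examples will be built.

\begin{Def}
A \emph{coordinate system} in a Fr\'echet space $Y$ is a family $(e_\gamma,e_\gamma^*)_{\gamma<\cc}$ in $Y\times Y^*$ such that
\begin{enumerate}[(1)]
\item $e_\gamma^*(e_\gamma)=1$, and $e_\gamma^*(e_\delta)=0$ whenever $\gamma\neq\delta$;
\item $\spn\{e_\gamma:\gamma<\cc\}$ is dense in $Y$;
\item for each $f\in Y^*$, the set $\{\gamma<\cc: f(e_\gamma)\neq0\}$ is countable.
\end{enumerate}
\end{Def}

The unit vectors give a coordinate system in $c_0(\cc)$ and in $\ell_p(\cc)$ for $1<p<\infty$. More generally, a Banach space is \emph{weakly Lindel\"of determined} (WLD) if and only if it has a Markushevich basis satisfying (3), and all reflexive or weakly compactly generated spaces are WLD (see \cite[Chapter 5]{HMVZ}). So every WLD space of density $\cc$ has a coordinate system.

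For the rest of this section, $Y$ is a Fr\'echet space with a fixed coordinate system. For $A\subset\cc$, let $Y_A$ be the closed linear span of $\{e_\gamma:\gamma\in A\}$. If $\gamma\notin A$, then $e_\gamma^*$ vanishes on $Y_A$. By (2) and metrizability, each $y\in Y$ lies in $Y_A$ for some countable $A$. It follows that $|Y|=\cc$ and that
\[
\supp y=\{\gamma<\cc: e_\gamma^*(y)\ne0\}
\]
is countable for every $y\in Y$.

In order to treat quotient spaces and quotient groups together, we work with closed additive subgroups. For such a subgroup $N\subset Y$, put
\[
W(N)=\{y\in Y:\R y\subset N\}.
\]
This is the largest linear subspace contained in $N$, and it is closed. We say that $Y_A$ is \emph{infinite-dimensional modulo} a subspace $W$ if its image in $Y/W$ is infinite-dimensional.

\begin{Def}
A closed subgroup $N\subset Y$ is \emph{admissible} if $W(N)$ has infinite codimension in $Y$ and the set
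\[
\supp N=\{\gamma<\cc: e_\gamma\notin W(N)\}
\]
is countable. In this case we put $E(N)=\spn\{e_\gamma:\gamma\in\supp N\}$.
\end{Def}

The basic example is $N=\bigcap_{n\in\omega}\ker f_n$, where $(f_n)_{n\in\omega}$ is a linearly independent sequence in $Y^*$. Here $W(N)=N$ has infinite codimension, and $\supp N$ is countable by (3).

\begin{Lem}\label{basic}
There are at most $\cc$ admissible subgroups of $Y$. Moreover, for every admissible $N$ and every $A\subset\cc$, the following hold.
\begin{enumerate}[a)]
\item If $\supp N\subset A$, then $Y_A$ is infinite-dimensional modulo $W(N)$.
\item If $Y_A$ is not infinite-dimensional modulo $W(N)$, then $Y_A\subset E(N)+W(N)$.
\end{enumerate}
\end{Lem}

\begin{proof}
There are $\cc$ countable sets $B\subset\cc$. An admissible subgroup with support $B$ contains $Y_{\cc\setminus B}$, so it is the preimage of a closed subset of $Y/Y_{\cc\setminus B}$. This quotient is separable and metrizable, and hence has at most $\cc$ closed subsets. The first assertion follows.

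Let $\pi:Y\to Y/W(N)$ be the quotient map, and recall that finite-dimensional subspaces of $Y/W(N)$ are closed. In a), the subspace $Y_A+W(N)$ contains every $e_\gamma$. Thus $\pi(Y_A)$ is dense in the infinite-dimensional space $Y/W(N)$, and cannot be finite-dimensional.

In b), the subspace $\spn\{\pi(e_\gamma):\gamma\in A\}$ is dense in the finite-dimensional space $\pi(Y_A)$, so the two are equal. Since each $e_\gamma$ belongs to $E(N)$ or to $W(N)$, we get $\pi(Y_A)\subset\pi(E(N))$.
\end{proof}

The next observation is familiar from the proof of the closed subgroup theorem for Lie groups.

\begin{Lem}\label{line}
Let $N\subset Y$ be a closed subgroup. Suppose that $y_n\in N$, that $r_n>0$, that $r_n\to0$, and that $y_n/r_n\to y$. Then $y\in W(N)$.
\end{Lem}

\begin{proof}
Given $s\in\R$, let $k_n=\lfloor s/r_n\rfloor$. Then $k_nr_n\to s$, so the elements $k_ny_n=(k_nr_n)(y_n/r_n)$ of $N$ converge to $sy$.
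\end{proof}

In the following lemma it is essential that the curve is chosen before $N$ and $U$ are given.

\begin{Lem}\label{curve}
Let $A\in[\cc]^\omega$ and let $G$ be a dense $G_\delta$ subset of $Y_A$. There is a map $h:(0,\frac12)\to Y_A$ with the following properties.
\begin{enumerate}[I)]
\item The set $\{t: h(t)\in G\}$ has cardinality $\cc$.
\item Let $N\subset Y$ be a closed subgroup such that $Y_A$ is infinite-dimensional modulo $W(N)$, and let $U\subset Y$ be a finite-dimensional subspace. Then the set
\[
\{t: s\,h(t)+u\in N\text{ for some }s\in\R\setminus\{0\}\text{ and }u\in U\}
\]
is countable.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $A=\{\gamma_k:k\ge1\}$ and choose $\varepsilon_k>0$ so that the vectors $u_k=\varepsilon_ke_{\gamma_k}$ converge to $0$. The sequence $(u_k)$ is bounded, so
\[
w(t)=\sum_{k\ge1}t^ku_k
\]
defines a differentiable map from $(-1,1)$ to $Y_A$. By the Baire category theorem in $Y_A$, there is a vector $v$ which belongs to $G-w(q)$ for every rational $q\in(0,\frac12)$. Put $h(t)=v+w(t)$. Then $\{t\in(0,\frac12):h(t)\in G\}$ is a $G_\delta$ set containing all rationals of the interval. This gives I).

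Now let $N$ and $U$ be as in II), and write $W=W(N)$. Since $N+W=N$, replacing $U$ by a complement of $U\cap W$ in $U$ does not change the set in question. So we assume that $U\cap W=\{0\}$.

The subspace $M=U+W$ is closed, and $Y_A$ is infinite-dimensional modulo $M$. By the Hahn--Banach theorem, there are $\varphi,\psi\in Y^*$ which vanish on $M$ and have linearly independent restrictions to $Y_A$. For $f\in Y^*$ we have
\[
f(h(t))=f(v)+\sum_{k\geq1}f(u_k)t^k\qquad(|t|<1).
\]
If this power series is identically zero, then $f$ vanishes on every $u_k$, hence on $Y_A$. Therefore $\varphi\circ h$ and $\psi\circ h$ are linearly independent analytic functions on $(-1,1)$. Their Wronskian is then a nonzero analytic function, and its set $S$ of zeros in $[0,\frac12]$ is finite. Applying $\varphi$ and $\psi$, we see that for $t\in(0,\frac12)\setminus S$ and $a,b\in\R$,
\begin{equation}\label{wr}
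a\,h(t)+b\,h'(t)\in M\ \Longrightarrow\ a=b=0.
\end{equation}

Put $\Phi(s,t,u)=s\,h(t)+u$ and
\[
\Omega=\{(s,t,u)\in\R\times(0,\tfrac12)\times U: s\ne0,\ t\notin S,\ \Phi(s,t,u)\in N\}.
\]
It suffices to show that every point of $\Omega$ is isolated in $\Omega$. Indeed, $\Omega$ is then countable, being a discrete subset of a finite-dimensional space.

Suppose instead that points $z_n=(s_n,t_n,v_n)\in\Omega\setminus\{z\}$ converge to $z=(s,t,u)\in\Omega$. Let $r_n=\|z_n-z\|$ for some norm on $\R\times\R\times U$. Passing to a subsequence, we may assume that $(z_n-z)/r_n$ converges to a nonzero vector $(a,b,u')$. Then
\[
\frac{\Phi(z_n)-\Phi(z)}{r_n}
=\frac{s_n-s}{r_n}\,h(t_n)+s\,\frac{h(t_n)-h(t)}{r_n}+\frac{v_n-u}{r_n}
\ \longrightarrow\ a\,h(t)+sb\,h'(t)+u'.
\]
Since $\Phi(z_n)-\Phi(z)\in N$, Lemma \ref{line} shows that this limit belongs to $W$. In particular $a\,h(t)+sb\,h'(t)\in M$. As $s\neq0$, \eqref{wr} gives $a=b=0$. But then $u'\in U\cap W=\{0\}$, which contradicts $(a,b,u')\ne0$.
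\end{proof}

\begin{Prop}\label{avoid}
Let $A\in[\cc]^\omega$, let $G$ be a dense $G_\delta$ subset of $Y_A$, and let $\kappa<\cc$ be an infinite cardinal. Suppose that $|I|\le\kappa$ and that, for each $i\in I$, we are given
\begin{itemize}
\item a closed subgroup $N_i\subset Y$ such that $Y_A$ is infinite-dimensional modulo $W(N_i)$;
\item a linear subspace $V_i\subset Y$ of dimension at most $\kappa$.
\end{itemize}
Then there is $x\in G$ such that $sx+u\notin N_i$ for all $i\in I$, $s\in\R\setminus\{0\}$ and $u\in V_i$.
\end{Prop}

\begin{proof}
Take $h$ from Lemma \ref{curve}. Each $V_i$ is the union of at most $\kappa$ finite-dimensional subspaces, namely the spans of the finite subsets of a basis. By II), there are at most $\kappa$ values of $t$ for which $s\,h(t)+u\in N_i$ holds with some $i\in I$, $s\ne0$ and $u\in V_i$. By I), we can choose $t$ different from all of them with $h(t)\in G$. Let $x=h(t)$.
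\end{proof}

\section{A Baire normed space without separable quotients}

\begin{Thm}\label{main}
Let $Y$ be a Fr\'echet space with a coordinate system $(e_\gamma,e_\gamma^*)_{\gamma<\cc}$. Then $Y$ has a dense Baire linear subspace $F$ such that
\begin{enumerate}[(i)]
\item for every admissible subgroup $N\subset Y$, there are $\cc$ many $\alpha<\cc$ such that $e_\alpha^*$ vanishes on $F\cap N$;
\item for every closed subspace $Z\subset F$ of infinite codimension, $F/Z$ has density $\cc$.
\end{enumerate}
In particular, $F$ has no separable quotient.
\end{Thm}

\begin{proof}
Fix a partition of $[\omega,\cc)$ into $\cc$ sets of size $\cc$, which we call cells. Since $\operatorname{cf}(\cc)>\omega$, every countable subset of $\cc$ is bounded, and each cell has $\cc$ elements above any given bound.

We begin by fixing a family $\{N_\alpha:\omega\le\alpha<\cc\}$ of admissible subgroups such that
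\begin{enumerate}[1)]
\item every admissible subgroup equals $N_\alpha$ for $\cc$ many $\alpha$;
\item $\supp N_\alpha\subset\alpha$ for every $\alpha\in[\omega,\cc)$.
\end{enumerate}
To obtain it, use Lemma \ref{basic} to give each admissible $N$ its own cell, and put $N_\alpha=N$ for those $\alpha$ in that cell with $\supp N\subset\alpha$. For all remaining $\alpha$, put $N_\alpha=\bigcap_{n<\omega}\ker e_n^*$, which has support $\omega$. We abbreviate $W_\alpha=W(N_\alpha)$ and $E_\alpha=E(N_\alpha)$.

The following is our version of the suitably closed sets of \cite{HMRS,TT}.

\begin{Def}
A set $A\in[\cc]^\omega$ is \emph{suitably closed} if $\supp N_\alpha\subset A$ for every $\alpha\in A\setminus\omega$.
\end{Def}

Consider the pairs $(A,G)$ in which $A$ is suitably closed and $G$ is a dense $G_\delta$ subset of $Y_A$. Each such $Y_A$ is separable and metrizable, so there are at most $\cc$ pairs. Using the cells again, list all of them, with repetitions, as $\{(A_\xi,G_\xi):\omega\le\xi<\cc\}$ in such a way that $A_\xi\subset\xi$. The pair $(\omega,Y_\omega)$ can be used to fill the unused places.

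For $\alpha,\xi\in[\omega,\cc)$, say that $\alpha$ is \emph{active at} $\xi$ if $\alpha<\xi$ and $Y_{A_\xi}$ is infinite-dimensional modulo $W_\alpha$. By recursion on $\xi\in[\omega,\cc)$, choose $x_\xi\in G_\xi$ so that
\begin{equation}\label{choice}
s\,x_\xi+u\notin N_\alpha
\quad\text{whenever $\alpha$ is active at $\xi$, $s\ne0$ and }
u\in E_\alpha+\spn\{x_\eta:\omega\le\eta<\xi\}.
\end{equation}
This is possible by Proposition \ref{avoid}, applied with $\kappa=|\xi|$. Let
\[
F=\spn\{x_\xi:\omega\le\xi<\cc\}.
\]

\begin{Cla}\label{baire}
$F$ is dense in $Y$ and is a Baire space.
\end{Cla}

\begin{clproof}
Let $O_k$, for $k\in\omega$, be dense open subsets of $Y$. We show that $F$ meets $\bigcap_kO_k$. Fix a compatible metric on $Y$, and define countable sets $B_0\subset B_1\subset\cdots\subset\cc$ as follows.

Let $B_0=\omega$. Given $B_n$, choose a point of $O_k$ at distance less than $1/m$ from $q$, for each $k\in\omega$, each $m\ge1$ and each rational linear combination $q$ of $\{e_\gamma:\gamma\in B_n\}$. Take a countable $B_{n+1}\supset B_n$ such that $Y_{B_{n+1}}$ contains all the chosen points and $\supp N_\alpha\subset B_{n+1}$ for every $\alpha\in B_n\setminus\omega$.

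The set $A=\bigcup_nB_n$ is suitably closed, and each $O_k\cap Y_A$ is dense in $Y_A$. Since $Y_A$ is complete, $G=Y_A\cap\bigcap_kO_k$ is a dense $G_\delta$ subset of $Y_A$. Thus $(A,G)=(A_\xi,G_\xi)$ for some $\xi$, and $x_\xi\in F\cap\bigcap_kO_k$.

We have shown that $F$ is not meager in $Y$. Proper closed subspaces of $Y$ are nowhere dense, so $F$ is dense. Also, $F$ is not meager in itself, since nowhere dense subsets of $F$ are nowhere dense in $Y$. If some nonempty open subset of $F$ were meager in $F$, then so would be a neighborhood $O$ of $0$ in $F$, and hence so would be $F=\bigcup_{n\geq1}nO$. Therefore $F$ is Baire.
\end{clproof}

\begin{Cla}\label{vanish}
For every $\alpha\in[\omega,\cc)$, the functional $e_\alpha^*$ vanishes on $F\cap N_\alpha$.
\end{Cla}

\begin{clproof}
Fix $\alpha$. We first record two facts about an index $\eta$ at which $\alpha$ is not active.
\begin{enumerate}[a)]
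\item $e_\alpha^*(x_\eta)=0$. Indeed, suppose that $\alpha\in A_\eta$. Then $\alpha<\eta$, and $\supp N_\alpha\subset A_\eta$ because $A_\eta$ is suitably closed. By Lemma \ref{basic}\,a), $\alpha$ would be active at $\eta$. So $\alpha\notin A_\eta$, while $x_\eta\in Y_{A_\eta}$.
\item If $\eta>\alpha$, then $x_\eta\in E_\alpha+W_\alpha$. This follows from Lemma \ref{basic}\,b).
\end{enumerate}

Let $x\in F\cap N_\alpha$, and write $x=\sum_{\eta\in J}s_\eta x_\eta$ with $J$ finite and every $s_\eta\neq0$. Suppose that $\alpha$ is active at some element of $J$, and let $\xi$ be the largest such element. If $\eta\in J$ and $\eta>\xi$, then $\eta>\alpha$ and $\alpha$ is not active at $\eta$, so $x_\eta\in E_\alpha+W_\alpha$ by b). Hence
\[
x=s_\xi x_\xi+u+w
\quad\text{for some }u\in E_\alpha+\spn\{x_\eta:\omega\le\eta<\xi\}\text{ and }w\in W_\alpha.
\]
Then $s_\xi x_\xi+u=x-w\in N_\alpha$, contrary to \eqref{choice}. So $\alpha$ is active at no element of $J$, and a) gives $e_\alpha^*(x)=0$.
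\end{clproof}

Claim \ref{vanish} and condition 1) prove (i). We deduce (ii) from the following consequence of (i).

\begin{Cla}\label{nondense}
If $N\subset Y$ is admissible and $C\subset F$ has size less than $\cc$, then $C+(F\cap N)$ is not dense in $F$.
\end{Cla}

\begin{clproof}
The set $\bigcup_{y\in C}\supp y$ has size less than $\cc$. By (i), there is $\alpha$ outside this set such that $e_\alpha^*$ vanishes on $F\cap N$. Then $e_\alpha^*$ vanishes on $C+(F\cap N)$. It does not vanish on $F$, because $F$ is dense in $Y$ and $e_\alpha^*(e_\alpha)=1$.
\end{clproof}

Let $Z$ be a closed subspace of $F$ of infinite codimension, and let $\overline Z$ be its closure in $Y$. Since $\overline Z\cap F=Z$, the subspace $\overline Z$ has infinite codimension in $Y$. By the Hahn--Banach theorem, there is a linearly independent sequence $(f_n)_{n\in\omega}$ in $Y^*$ vanishing on $\overline Z$. The subgroup $N=\bigcap_n\ker f_n$ is admissible, and $Z\subset F\cap N$.

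If $C\subset F$ has dense image in $F/Z$, then $C+Z$ is dense in $F$, because the quotient map is open. By Claim \ref{nondense}, $|C|\geq\cc$. As $|F|\le\cc$, the density of $F/Z$ is exactly $\cc$.
\end{proof}

\begin{Cor}\label{examples}
The following hold in ZFC.
\begin{enumerate}[a)]
\item There is an infinite-dimensional Baire inner product space with no separable quotient.
\item Every WLD Banach space of density $\cc$, and in particular every reflexive Banach space of density $\cc$, has a dense Baire subspace with no separable quotient.
\item There is a Baire, metrizable, non-normable locally convex space with no separable quotient.
\end{enumerate}
\end{Cor}

\begin{proof}
For a) and b), apply Theorem \ref{main} to $\ell_2(\cc)$ and to the given space, respectively. For c), take $Y=\ell_2(\cc)^\omega$. Each element of $Y^*$ depends on finitely many factors, so the unit vectors of the factors give a coordinate system after reindexing. A dense subspace of $Y$ is not normable, since its completion $Y$ is not.
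\end{proof}

Item c) shows that completeness cannot be weakened to the Baire property in Eidelheit's theorem either.

\begin{Rem}\label{limits}
Claim \ref{vanish} is the counterpart of the equations $\{\alpha\}=p_\alpha\text{-}\lim_nf_\alpha(n)$ of \cite{TT}. Suppose that $N_\alpha=\bigcap_n\ker f_n$, with the $f_n$ linearly independent, and let $(g_k)_{k\in\omega}$ enumerate their rational linear combinations. On a finite-dimensional subspace of $F$, the functional $e_\alpha^*$ vanishes wherever all the $f_n$ do, so it agrees there with a linear combination of the $f_n$. Hence any finitely many of the sets
\[
\{k\in\omega:|g_k(x)-e_\alpha^*(x)|<\varepsilon\}\qquad(x\in F,\ \varepsilon>0)
\]
have infinite intersection. If $p_\alpha$ is a free ultrafilter containing all of them, then
\[
e_\alpha^*(x)=p_\alpha\text{-}\lim_{k\in\omega}g_k(x)\qquad\text{for every }x\in F.
\]
\end{Rem}

\section{A Baire inner product space whose separable quotient groups are finite-dimensional}

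In this section $Y$ is $\ell_p(\cc)$ with $1<p<\infty$, or $c_0(\cc)$, and the coordinate system consists of the unit vectors. For $c_0(\cc)$ we read $1/p$ as $0$. The space $F$ of the previous section needs no modification. We only have to check that admissible subgroups account for all the relevant quotient groups.

\begin{Lem}\label{cosep}
Let $N$ be a closed subgroup of $Y$ such that $Y/N$ is separable. Then $e_\gamma\in W(N)$ for all but countably many $\gamma<\cc$.
\end{Lem}

\begin{proof}
Let $\rho(y)=\operatorname{dist}(y,N)$. This function is subadditive, satisfies $\rho(y)\le\|y\|$, and induces the quotient metric on $Y/N$. For each $m\geq1$, partition $Y/N$ into countably many sets of diameter at most $m^{-2}$.

For a rational $r$ and $m\ge1$, declare $\gamma\sim_{r,m}\delta$ if the cosets of $\frac rm e_\gamma$ and $\frac rm e_\delta$ lie in the same piece of the $m$-th partition. Each of these countably many equivalence relations has countably many classes. So the union $B$ of all their finite classes is countable.

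Let $\gamma\notin B$ and let $r$ be rational. For each $m\geq1$, choose distinct $\delta_1,\dots,\delta_m$ which are $\sim_{r,m}$-equivalent to $\gamma$. Then
\[
\rho(re_\gamma)
\le\sum_{i=1}^m\rho\Big(\frac rm e_\gamma-\frac rm e_{\delta_i}\Big)+\Big\|\frac rm\sum_{i=1}^me_{\delta_i}\Big\|
\le\frac1m+|r|\,m^{1/p-1}.
\]
Letting $m\to\infty$ gives $re_\gamma\in N$. Since $N$ is closed, $\R e_\gamma\subset N$.
\end{proof}

\begin{Thm}\label{groups}
The space $Y$ has a dense Baire linear subspace $F$ such that every separable quotient group of $F$ is topologically isomorphic to $\R^a\times\T^b$ for some $a,b\in\omega$. In particular, there is an infinite-dimensional Baire inner product space which does not have $\T^\omega$ as a quotient group.
\end{Thm}

\begin{proof}
Take $F$ as constructed in Theorem \ref{main}. Let $H$ be a closed subgroup of $F$ with $F/H$ separable, and let $N$ be the closure of $H$ in $Y$, so that $H=F\cap N$. Choose a countable $C\subset F$ such that $C+H$ is dense in $F$. Then $C+N$ is dense in $Y$, so $Y/N$ is separable. By Lemma \ref{cosep}, $W(N)$ contains all but countably many of the $e_\gamma$. By Claim \ref{nondense}, $N$ is not admissible. It follows that $W(N)$ has finite codimension in $Y$.

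Let $\pi:F\to Y/W(N)$ be the restriction of the quotient map. Its range is a dense subspace of a finite-dimensional space, so $\pi$ is onto. Being a continuous linear map onto a finite-dimensional space, it is also open. The set $K=N/W(N)$ is a closed subgroup of $Y/W(N)$, and $\pi^{-1}(K)=F\cap N=H$. Therefore $F/H$ is topologically isomorphic to $(Y/W(N))/K$. A quotient of $\R^n$ by a closed subgroup has the form $\R^a\times\T^b$, which completes the proof.
\end{proof}

\section{Some remarks and questions}

Property (i) of Theorem \ref{main} passes to every dense linear subspace of $F$. Apart from density, it is the only property used in Claim \ref{nondense}. Hence no dense linear subspace of $F$ has a separable quotient.

The spaces we have built also have no fundamental biorthogonal system. Indeed, suppose that $(x_i,x_i^*)_{i\in I}$ is such a system in an infinite-dimensional space, and let $J\subset I$ be countably infinite. The quotient by $\bigcap_{j\in J}\ker x_j^*$ is then separable and infinite-dimensional. In particular, the inner product example has no orthonormal basis. Related pathologies of biorthogonal systems in dense subspaces of $\ell_2(\omega_1)$ were obtained under CH by H\'ajek and Russo \cite{HR}.

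Some hypothesis on $Y$ is needed in Theorem \ref{main}. If $F$ is a dense subspace of $\ell_1(\cc)$, choose $x_\gamma\in F$ with $\|x_\gamma-e_\gamma\|\le\frac12$. The map $e_\gamma\mapsto x_\gamma$ extends to an automorphism of $\ell_1(\cc)$. So $F$ has a fundamental biorthogonal system, and therefore a separable quotient.

Our recursion has length $\cc$, because the curve of Lemma \ref{curve} has only $\cc$ points. In the setting of groups, \cite{TT} passes from $\cc$ to $2^\cc$ by means of weak $P$-points. We do not know whether a similar step can be taken here.

\begin{Ques}
Is there in ZFC a Baire normed space of density greater than $\cc$ with no separable quotient?
\end{Ques}

In the opposite direction, one may ask whether the theorem of Saxon and S\'anchez Ruiz \cite{SSR} needs completeness.

\begin{Ques}
Does every infinite-dimensional barrelled normed space of density less than $\mathfrak b$ have a separable quotient?
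\end{Ques}

Finally, we have weakened completeness while keeping the norm. It is natural to try the reverse.

\begin{Ques}
Is there in ZFC an infinite-dimensional complete locally convex space with no separable quotient?
\end{Ques}

\end{document}
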